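# Intrinsic elements are characteristic: a proof by cancelling nearest points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aguiar, Bastidas and Mahajan showed that the intrinsic volumes of the faces of a real affine hyperplane arrangement define a characteristic element of its Tits algebra. We give a short, self-contained proof. For any fixed point, its nearest points in the faces cancel in pairs, leaving one, and the theorem is the average of this cancellation. No property of intrinsic volumes is used beyond their definition. One Möbius inversion then gives the Klivans–Swartz formula and its pointwise refinement by Lofano–Paolini and Kabluchko.

## 1. The theorem

Let $\mathcal A$ be a finite set of affine hyperplanes in $\mathbb R^n$. It need not be central or essential.

Choose, for each $H\in\mathcal A$, either $H$ or one of its two open half-spaces, and intersect the chosen sets. The nonempty sets obtained in this way are the *cells*. They are convex and relatively open, and they partition $\mathbb R^n$. Their closures are the *faces*, and the $n$-dimensional faces are the *chambers*. A *flat* is a nonempty intersection of hyperplanes of $\mathcal A$; the whole space counts as a flat. Let $d$ be the smallest dimension of a flat, so that a flat $X$ has rank $\dim X-d$.

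A nonempty closed convex set $P$ has a unique point nearest to a given $x\in\mathbb R^n$. We denote it by $\pi_P(x)$. Let $B_r$ be the ball of radius $r$ about the origin. The $k$-th *intrinsic volume* of a polyhedron $P$ is the proportion of space that projects to its $k$-dimensional faces:

$$
v_k(P)=\lim_{r\to\infty}\frac{\operatorname{vol}\{x\in B_r:\ \pi_P(x)\text{ lies in the relative interior of a $k$-face of }P\}}{\operatorname{vol}B_r}.
$$

This is the definition of [1, §6] and [7, §5]. For cones it gives the usual conic intrinsic volumes. For completeness, the existence of the limit is checked at the end of Section 3.

The Tits algebra of $\mathcal A$ has a basis $\mathtt H_F$ indexed by the faces. An element $\sum_F w^F\mathtt H_F$ is *characteristic of parameter $t$* if

$$
\sum_{F\subseteq X}w^F=t^{\dim X-d}\qquad\text{for every flat }X.
$$

The left side is the value on this element of the simple character indexed by $X$. The product of the algebra will not be needed.

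**Theorem 1** (Aguiar–Bastidas–Mahajan [1, Theorem 11]). *For every $t$, the intrinsic element*

$$
\nu_t=\sum_F(-1)^{\dim F}\Bigl(\sum_{k=d}^{\dim F}(-1)^k\,v_k(F)\,t^{k-d}\Bigr)\mathtt H_F
$$

*is characteristic of parameter $t$.*

## 2. Earlier proofs and what is new

By Möbius inversion, Theorem 1 amounts to the Klivans–Swartz formula for the restrictions of $\mathcal A$ to its flats. That formula identifies the sums $\sum_C v_k(C)$ over chambers with the absolute values of the coefficients of the characteristic polynomial. Drton and Klivans [4] conjectured it for reflection arrangements. The proofs known to us are of four kinds.

- **Angle identities.** Klivans and Swartz [7] use zonotopes, the Perles–Shephard angle-sum theorem and Zaslavsky's face counts [12]. They prove the central case and sketch the affine case. Schneider [11] and Backman, Manecke and Sanyal [3] give proofs based on combinatorial identities for cones and their angles.

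- **Integral geometry.** Kabluchko, Vysotsky and Zaporozhets [6, Theorem 4.1] give a short deduction of the central case from the conic Crofton formula and a count of the chambers met by a generic subspace. Amelunxen and Lotz [2, Theorem 6.1] extend the formula to faces of every dimension.

- **Valuations.** The proof indicated in [1] treats affine arrangements, and it is the shortest route to Theorem 1 that we know of. It rests on the fact, stated there without proof, that each $v_k$ is a valuation on possibly unbounded polyhedra.

- **Counting at a generic point.** Lofano and Paolini [8, Corollary 5.13] and Kabluchko [5, Theorem 1.1] prove that the formula holds at each generic point, before averaging. The first proof uses discrete Morse theory. The second uses normal cones, Farkas' lemma, both of Zaslavsky's formulas and the chamber count of [6].

**What is new.** We prove Theorem 1 in full generality without any of these tools. The proof rests on an exact cancellation among the nearest points themselves (Lemma 2), valid at every point of space. Dimensions and volumes are introduced only after the cancellation is complete. The same lemma gives the stronger theorem of [5, 8] in a few more lines (Section 4).

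The two ingredients of the lemma are classical. Adding hyperplanes one at a time is the standard way to count faces [12]. The behaviour of nearest points under a single cut is the observation behind the additivity of curvature measures [10, §4.1]. Our contribution is to combine them directly, so that additivity of $v_k$ never has to be proved.

## 3. The proof

**Lemma 2.** *For every flat $X$, every point $x\in\mathbb R^n$ and every function $g:\mathbb R^n\to\mathbb R$,*

$$
\sum_{F\subseteq X}(-1)^{\dim F}\,g(\pi_F(x))=(-1)^{\dim X}\,g(\pi_X(x)),\tag{1}
$$

*where the sum is over the faces of $\mathcal A$ contained in $X$.*

*Proof.* Start with the single piece $X$ and cut by the hyperplanes of $\mathcal A$ one at a time. A hyperplane $H$ changes a piece $P$ only if $P$ has points strictly on both sides of $H$. It then replaces $P$ by three pieces: the closed halves $P^+$ and $P^-$, of dimension $\dim P$, and the section $P^0=P\cap H$, of dimension $\dim P-1$. The final pieces are the faces contained in $X$. So it suffices to show that one such replacement preserves the sum of $(-1)^{\dim P}g(\pi_P(x))$ over all pieces.

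Let $p=\pi_P(x)$, and name the halves so that $p\in P^+$. Then $\pi_{P^+}(x)=p$, so $P^+$ contributes what $P$ did.

Let $q=\pi_{P^-}(x)$. The segment from $p$ to $q$ contains a point $z\in P^0$. Since $|p-x|\le|q-x|$ and balls are convex, $|z-x|\le|q-x|$. But $z\in P^-$, and $q$ is the unique nearest point of $P^-$, so $z=q$. Thus $q\in P^0\subseteq P^-$, which gives $\pi_{P^0}(x)=q$. The contributions of $P^-$ and $P^0$ therefore cancel. $\square$

*Proof of Theorem 1.* Let $\delta(y)$ be the dimension of the smallest flat containing the point $y$.

A face $F$ is defined by one equation or weak inequality for each $H\in\mathcal A$. The constraints that are tight at a point $y\in F$ correspond to the hyperplanes through $y$. Hence the face of $F$ having $y$ in its relative interior has dimension $\delta(y)$, whichever $F$ contains $y$. So $v_k(F)$ is the proportion of points $x$ with $\delta(\pi_F(x))=k$.

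Take $g$ in (1) to be the indicator function of $\{y:\delta(y)=k\}$. Average over $x\in B_r$ and let $r\to\infty$. On the right side, $\delta(\pi_X(x))=\dim X$ except on the finitely many proper affine subspaces $\pi_X^{-1}(Y)$, where $Y\subsetneq X$ is a flat. These have volume zero, so

$$
\sum_{F\subseteq X}(-1)^{\dim F}v_k(F)=
\begin{cases}(-1)^k&\text{if }k=\dim X,\\ 0&\text{otherwise.}\end{cases}
$$

Multiply by $(-1)^kt^{k-d}$ and sum over $d\le k\le n$. Since $v_k(F)=0$ for $k>\dim F$, the result is $\sum_{F\subseteq X}\nu_t^F=t^{\dim X-d}$. $\square$

**Remark (what is saved over the valuation proof).** The indicator function whose average defines $v_k(P)$ is not additive under cuts. For example, cut $P=\mathbb R$ at $0$ and take $x=0$. The nearest point lies in the relative interior of a $1$-face of $P$, but it is a vertex of each of $P^+$, $P^-$ and $P^0$. To prove from the definition that $v_k$ is a valuation, one must therefore compare the faces of four polyhedra and show that the discrepancies are negligible. We never look at the faces of an intermediate piece. Since $g$ is arbitrary, the single function $\delta$ of the finished arrangement serves at every stage.

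**Remark (the limit defining $v_k$ exists).** Let $G$ be a face of a polyhedron $P$. The set $S$ of points that project into $\operatorname{relint}G$ is convex, being the sum of $\operatorname{relint}G$ and the normal cone of $P$ at $G$. Fix $a\in S$. By convexity, the sets $r^{-1}(S-a)$ shrink as $r$ grows. Hence

$$
\frac{\operatorname{vol}(S\cap(a+B_r))}{\operatorname{vol}B_r}
=\frac{\operatorname{vol}(r^{-1}(S-a)\cap B_1)}{\operatorname{vol}B_1}
$$

is nonincreasing in $r$ and converges. Replacing $a+B_r$ by $B_r$ changes the ratio by $O(1/r)$. Now sum over the $k$-faces $G$.

## 4. Consequences for chambers

Order the flats by inclusion, let $\mu$ be the Möbius function of this poset, and put

$$
m(Y)=(-1)^{n-\dim Y}\mu(Y,\mathbb R^n),\qquad a_k=\sum_{\dim Y=k}m(Y).
$$

In the normalization of [1], the characteristic polynomial is

$$
\chi(\mathcal A,t)=\sum_Y\mu(Y,\mathbb R^n)\,t^{\dim Y-d}=\sum_{k=d}^n(-1)^{n-k}a_k\,t^{k-d}.
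$$

**Theorem 3.** *For every point $x\in\mathbb R^n$ and every function $g:\mathbb R^n\to\mathbb R$,*

$$
\sum_{C\text{ chamber}}g(\pi_C(x))=\sum_{Y\text{ flat}}m(Y)\,g(\pi_Y(x)).\tag{2}
$$

*Proof.* The affine hull of a face is a flat. For each flat $Y$, set

$$
f(Y)=(-1)^{\dim Y}\sum_{F:\ \operatorname{aff}F=Y}g(\pi_F(x)).
$$

Lemma 2 says that $\sum_{Y\subseteq X}f(Y)=(-1)^{\dim X}g(\pi_X(x))$ for every flat $X$. By Möbius inversion,

$$
f(\mathbb R^n)=\sum_Y\mu(Y,\mathbb R^n)(-1)^{\dim Y}g(\pi_Y(x)).
$$

Multiply by $(-1)^n$. $\square$

In words, *the nearest points to $x$ in the chambers are, as a multiset, the orthogonal projections of $x$ onto the flats $Y$, each taken $m(Y)$ times.* For example, for three lines through the origin of the plane, the six nearest points are $x$ itself, its projections onto the three lines, and the origin twice. For generic $x$, this flat-by-flat count is implicit in [5, §2, Step 3]. Identity (2) has no exceptional set.

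Call $x$ *generic* if $\delta(\pi_Y(x))=\dim Y$ for every flat $Y$. As in the proof of Theorem 1, this excludes only finitely many proper affine subspaces.

**Corollary 4.**

(a) (Lofano–Paolini [8], Kabluchko [5].) *If $x$ is generic, then for each $k$ exactly $a_k$ chambers $C$ have $\pi_C(x)$ in the relative interior of a $k$-face.*

(b) (Klivans–Swartz [7]; [1, Corollary 12].) *For each $k$, we have $\sum_Cv_k(C)=a_k$.*

(c) *If $x$ is not generic, the count in* (a) *fails for some $k$.*

*Proof.* For (a), take $g$ in (2) to be the indicator function of $\{y:\delta(y)=k\}$. For (b), average (a) over $B_r$ and let $r\to\infty$.

For (c), and only here, we use Rota's sign theorem: the Möbius function of a geometric lattice is nonzero and alternates in sign with the rank [9, Theorem 4, p. 357]. Applied to the flats containing $Y$, ordered by reverse inclusion, it gives $m(Y)>0$. We always have $\delta(\pi_Y(x))\le\dim Y$, and if $x$ is not generic the inequality is strict for some $Y$. Taking $g=\delta$ in (2) gives

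$$
\sum_C\delta(\pi_C(x))<\sum_Y m(Y)\dim Y=\sum_k k\,a_k .
$$

If the count in (a) held for every $k$, the two ends would be equal. $\square$
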